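\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Curved Rickard complexes and crossingless tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis, Lauda and Sussan used curved Rickard complexes to deform coloured $\fsl_m$ and HOMFLYPT link homologies. We give a short proof that these deformations are link invariants with the Batson--Seed splitting property. Any isotopy can be broken into steps which trade a tangle for a crossingless one, and such a step survives the deformation for reasons of degree. No obstruction theory is needed.
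\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Batson and Seed \cite{BS} found a deformation of the Khovanov complex which does not see crossing changes between different components of a link. It gives a spectral sequence from the homology of a link to that of the split union of its components. Similar deformations were constructed for coloured $\fsl_m$ homology by Cautis and Kamnitzer \cite{CK4} and for HOMFLYPT homology by Gorsky and Hogancamp \cite{GH}.

Cautis, Lauda and Sussan \cite{CLS} gave a single construction, inside the categorified quantum group, which deforms both coloured theories. This paper gives a simpler proof of their main theorems.

\subsection{Curved Rickard complexes}

The Rickard complex of a crossing and the complex of the opposite crossing have the same terms, with differentials $d^+$ and $d^-$ running in opposite directions:
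\[
X_0 \rightleftarrows X_1 \rightleftarrows X_2 \rightleftarrows \cdots .
\]
The deformation replaces $d^\pm$ by $d^\pm+cu\,d^\mp$, where $u$ is a formal variable and $c$ is the difference of the parameters on the two strands. The square of this map is a difference of two bubbles (Theorem \ref{thm:curv}), and these differences cancel in a closed diagram.

\subsection{Deformed link homologies}

We prove the following results.
\begin{itemize}
\item Curved Rickard complexes satisfy the braid relations (Proposition \ref{prop:braid}; \cite[Proposition 4.13]{CLS}).
\item Deformed coloured $\fsl_m$ homology is a link invariant, splits, and is the limit of a spectral sequence starting at the undeformed homology (Theorem \ref{thm:slm}; \cite[Theorem 5.4]{CLS}).
\item The same holds for coloured HOMFLYPT homology (Theorem \ref{thm:homfly}; \cite[Theorem 6.3]{CLS}).
\end{itemize}

The difficulty is to lift homotopy equivalences to the deformed complexes. Our observation is that only the easiest case of this problem ever has to be solved. By moving crossings from one side of a relation to the other, every tangle move can be made to have one crossingless side. The complex of that side has a single term. If a complex is equivalent to a single term, then so is any deformation of it, and one obtains the equivalence by raising one endomorphism to a high power (Lemma \ref{lem:key}).

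\subsection{Relation to earlier work}

In \cite{CLS}, following \cite{GH}, an equivalence between invertible complexes is lifted one power of $u$ at a time by an obstruction argument. A separate computation then shows that deformations of contractible complexes are contractible. Hogancamp, Rose and Wedrich \cite{HRW} construct a larger deformation of coloured HOMFLYPT homology, and also use uniqueness of deformations of invertible complexes. For Khovanov homology, the Reidemeister moves are checked one by one in \cite{BS,Sano}. Lemma \ref{lem:key} replaces both steps of \cite{CLS}. It assumes no invertibility, so it also handles the moves involving cups and caps.

The lemma can be deduced from the curved perturbation lemma \cite{Hog,Tu}. Our direct proof borrows the device of iterating a homotopy until it stabilizes, as in discrete Morse theory \cite{For}. The construction itself and the crossing change in Lemma \ref{lem:change} are due to \cite{CLS}, and we handle the Markov moves with partial traces as in \cite{GH,HRW}. Lemma \ref{lem:square} is a special case of \cite[Lemma 4.16]{KLMS}. We prove it from the thin relations and deduce the curvature formula for all bubbles at once.

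We quote only undeformed results: the basic relations of the categorified quantum group and Propositions \ref{prop:in1}, \ref{prop:in2} and \ref{prop:in3}. We do not discuss the corollaries on clasps in \cite{CLS}.

\subsection{Outline of paper}

Section \ref{sec:U} fixes notation and Section \ref{sec:bubbles} computes the curvature. Section \ref{sec:curved} contains the main lemma and the braid relations. The two link homologies are treated in Sections \ref{sec:slm} and \ref{sec:homfly}.

\section{The categorified quantum group $\U_Q$}\label{sec:U}

\subsection{Conventions}

We work over a field $\Bbbk$. Our arguments do not depend on it, but in Sections \ref{sec:slm} and \ref{sec:homfly} we assume characteristic zero, as the literature on the undeformed theories does. All $2$-categories are graded, additive and $\Bbbk$-linear. In this section juxtaposition is horizontal composition and $\circ$ is vertical composition. Composites of complexes follow the Koszul sign rule. We omit grading shifts which are determined by the context.

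\subsection{Categorified quantum group}

Let $\U_Q$ be the $2$-category of \cite{KL,CL} attached to a simply-laced Cartan datum and scalars $Q=(t_{ij})$, with the conventions of \cite[Section 2.2]{CLS}. Fix a node $i$ and write $\E=\E_i$ and $\F=\F_i$. Let $x$ be the dot on $\E$ and $\psi$ the crossing on $\E\E$. Let $\eta\colon\one\to\E\F$ and $\epsilon\colon\E\F\to\one$ be the clockwise cup and cap. For a diagram $f$ coloured by $i$, we write $f^*$ for its rotation through $180^\circ$.

Let $\beta_r$ be the clockwise $i$-bubble of degree $2r$, real or fake, so that $\beta_0=1$ and $\beta_r=0$ for $r<0$. Let $b_j$ be the clockwise $j$-bubble of degree $2$, so that $b_i=\beta_1$. Set
\[
(b_j,\alpha_i)=
\begin{cases}
2 & \text{if } j=i,\\
t_{ji}^{-1}t_{ij} & \text{if $j$ is adjacent to $i$},\\
0 & \text{otherwise}.
\end{cases}
\]
We use three standard relations (see \cite{KL,CL,BHLW}):
\begin{align}
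(\E\epsilon)\circ(\psi\F)\circ(\E\eta)&=-\sum_{f+r=-\nu}x^f\beta_r, \label{eq:curl}\\
(\E\epsilon\F)\circ(\psi\,\psi^*)\circ(\E\eta\F)&=-\eta\circ\epsilon+\sum_{f+r+g=-\nu-1}x^f\beta_r\,(x^*)^g, \label{eq:FE}\\
b_j\,\E-\E\,b_j&=(b_j,\alpha_i)\,x. \label{eq:slide}
\end{align}
Here $\nu$ is the $i$-th coordinate of the weight of the region containing $\beta_r$. These are the curl relation, the $\F\E$ decomposition turned on its side, and the bubble slide in degree two.

\subsection{Thick calculus}

The nilHecke algebra acts on $\E^a$. It also acts faithfully on $\Bbbk[x_1,\dots,x_a]$, with crossings acting by the divided differences $\partial_j$. In the Karoubi envelope, $\E^{(a)}$ is the image of the idempotent $x_1^{a-1}x_2^{a-2}\cdots x_{a-1}\partial_{w_0}$, and $\F^{(a)}$ is its rotation. Let
\[
\iota_a\colon\E^{(a)}\to\E^{(a-1)}\E,\qquad \pi_a\colon\E^{(a-1)}\E\to\E^{(a)}
\]
be the splitter and the merger of \cite{KLMS}. In the polynomial representation, identify the image of the idempotent with the symmetric polynomials by dividing by $x_1^{a-1}\cdots x_{a-1}$. Then $\iota_a$ is the inclusion and $\pi_a=\partial_1\cdots\partial_{a-1}$. For $a\ge1$ it follows that
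\begin{align}
\iota_{a+1}\circ\pi_{a+1}&=(\pi_a\E)\circ(\E^{(a-1)}\psi)\circ(\iota_a\E), \label{eq:N1}\\
\pi_a\circ(\E^{(a-1)}x^f)\circ\iota_a&=(-1)^{a-1}h_{f-a+1}, \label{eq:N2}
\end{align}
where $h_r$ is the complete symmetric polynomial. The first identity reads $\partial_1\cdots\partial_a=(\partial_1\cdots\partial_{a-1})\partial_a$. The second follows by iterating $\partial_jh_r(x_{j+1},\dots,x_a)=-h_{r-1}(x_j,\dots,x_a)$.

\subsection{Braid group actions}

Fix a weight $\lambda$. Let $X_k=\E^{(a)}\F^{(a')}\one_\lambda$, where $a'-a=\lambda_i$ and $\min(a,a')=k$. Define $d^+\colon X_k\to X_{k+1}$ and $d^-\colon X_{k+1}\to X_k$ by
\begin{align*}
d^+&=(-1)^{\lambda_i+1}\,(\pi_{a+1}\,\iota_{a'+1}^*)\circ(\E^{(a)}\eta\,\F^{(a')}),\\
d^-&=(\E^{(a)}\epsilon\,\F^{(a')})\circ(\iota_{a+1}\,\pi_{a'+1}^*).
\end{align*}
Both maps have degree one and square to zero. The Rickard complex $\tau_i\one_\lambda$ has $X_k\langle k\rangle$ in cohomological degree $k$ and differential $d^+$. The complex $\tau_i'\one_\lambda$ has $X_k\langle -k\rangle$ in degree $-k$ and differential $d^-$.

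\begin{proposition}[{\cite[Theorem 6.3]{CK}}]\label{prop:in1}
In an integrable $2$-representation (in the sense of \cite[Definition 2.8]{CLS}), the complexes $\tau_i$ and $\tau_i'$ are bounded. Up to homotopy, they are mutually inverse and satisfy the braid relations.
\end{proposition}

\section{Bubbles and homotopies}\label{sec:bubbles}

\subsection{Notation}

From now on a \emph{bubble} $b$ is a linear combination of the symbols $b_j$. It defines a degree two endomorphism of each $\one_\lambda$. For a $1$-morphism $X$, we write $b\cdot\Id$ and $\Id\cdot b$ for its actions on the left and right of $X$. Put
\[
s_i(b)=b-(b,\alpha_i)\,b_i .
\]
These reflections define an action of the Weyl group, because $(b_i,\alpha_j)(b_j,\alpha_i)=1$ for adjacent nodes and both factors vanish for distant ones.

In type $A$ we index the nodes by consecutive integers and, as in \cite{CLS}, choose $Q$ with $t_{ji}^{-1}t_{ij}=-1$ for adjacent nodes. Weights are written as sequences $\uk$ with $\lambda_i=k_{i+1}-k_i$. Set
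\[
p_j=\sum_{l<j}b_l,\qquad B_{\uy}=\sum_j y_jp_j \quad (y_j\in\Bbbk).
\]
If $i$ is not the first node, then $(p_j,\alpha_i)=\delta_{j,i+1}-\delta_{j,i}$. Hence $s_i$ exchanges $p_i$ with $p_{i+1}$ and fixes the other $p_j$, and
\begin{equation}\label{eq:typeA}
(B_{\uy},\alpha_i)=y_{i+1}-y_i,\qquad s_i(B_{\uy})=B_{s_i(\uy)} .
\end{equation}

\subsection{The homotopies}

From here on we drop the symbol $\circ$ where no confusion can arise. Put $\theta=d^+d^-+d^-d^+$.

\begin{theorem}\label{thm:curv}
For every bubble $b$, on each term $X_k$ we have
\[
(b,\alpha_i)\,\theta=s_i(b)\cdot\Id-\Id\cdot b .
\]
\end{theorem}

On $X_k=\E^{(a)}\F^{(a')}\one_\lambda$, let $h_r$ act on the first factor and $h_r^*$ on the second, and place $\beta_r$ between the two.

\begin{lemma}\label{lem:square}
We have $\theta=-(h_1+\beta_1+h_1^*)$.
\end{lemma}

\begin{proof}
The middle region has $\nu=\lambda_i-2a'=-a-a'$. Put $\kappa=(-1)^{a+a'}=(-1)^{\lambda_i}$. By definition,
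\[
-\kappa\,d^-d^+=(\E^{(a)}\epsilon\,\F^{(a')})\circ\big((\iota_{a+1}\circ\pi_{a+1})\,(\iota_{a'+1}\circ\pi_{a'+1})^*\big)\circ(\E^{(a)}\eta\,\F^{(a')}).
\]
Suppose $a,a'\ge1$. By \eqref{eq:N1} and its rotation, this map splits off the two innermost thin strands, applies the left side of \eqref{eq:FE} to them, and merges them back. The term $-\eta\circ\epsilon$ in \eqref{eq:FE} contributes $\kappa\,d^+d^-$. By \eqref{eq:N2}, the remaining terms contribute
\[
\kappa\sum_{f+r+g=a+a'-1}h_{f-a+1}\,\beta_r\,h^*_{g-a'+1}=\kappa\,(h_1+\beta_1+h_1^*),
\]
as required.

On $X_0$ we have $d^+d^-=0$. If $a'=0<a$, the same computation with \eqref{eq:curl} in place of \eqref{eq:FE} gives
\[
-\kappa\,d^-d^+=\kappa\sum_{f+r=a}h_{f-a+1}\beta_r=\kappa(h_1+\beta_1).
\]
The case $a=0<a'$ is its rotation. If $a=a'=0$, then $-d^-d^+=\epsilon\circ\eta=\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
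Sliding bubbles across one thin strand at a time, by \eqref{eq:slide} and its rotation, gives
\[
b\cdot\Id-\Id\cdot b=(b,\alpha_i)(h_1-h_1^*),\qquad b_i\cdot\Id=\beta_1+2h_1 .
\]
So $s_i(b)\cdot\Id-\Id\cdot b=-(b,\alpha_i)(h_1+\beta_1+h_1^*)$. Now apply Lemma \ref{lem:square}.
\end{proof}

\section{Curved Rickard complexes}\label{sec:curved}

\subsection{$2$-categories and curved complexes}

Extend the scalars of all $2$-morphisms to $\Bbbk[u]$, where $u$ has cohomological degree $2$ and internal degree $-2$. A \emph{connection} on a bounded complex $(X,d)$ of $1$-morphisms is a map $\Delta=d+u\xi$, where $\xi$ has cohomological degree $-1$ and internal degree $2$. A composite of complexes with connections carries the sum of these connections. By the sign rule, the square of this sum is the sum of the squares.

We call $(X,\Delta)$ \emph{curved}, with curvature $(b',b)$, if $\Delta^2=u(b'\cdot\Id-\Id\cdot b)$. In that case $\Delta^2$ commutes with every endomorphism of $X$, by the interchange law. Morphisms and homotopies of curved complexes are defined as for complexes, with $\Delta$ in place of $d$.

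\begin{lemma}\label{lem:key}
Let $Y$, $X$ and $Z$ be composable complexes with connections such that $YXZ$ is curved. Suppose that the undeformed complex $(X,d)$ is homotopy equivalent to a $1$-morphism $M$ placed in a single cohomological degree. Then $YXZ$ is homotopy equivalent to $YMZ$, where $M$ has the zero connection.
\end{lemma}

\begin{proof}
Choose chain maps $f\colon M\to X$ and $g\colon X\to M$ and a homotopy $h$ with
\[
gf=1,\qquad 1-fg=dh+hd .
\]
The first relation holds exactly because $M$ admits no nonzero homotopies. Let these maps act on the middle factor. Write the connection of $YXZ$ as $\Delta=\Delta_0+d+u\xi$, where $\Delta_0$ comes from $Y$ and $Z$. Then $\Delta_0$ commutes with $f$ and $g$ and anticommutes with $h$ and $\xi$. Therefore
\[
\phi:=1-(\Delta h+h\Delta)=fg+\rho,\qquad\text{where } \rho=-u(\xi h+h\xi).
\]
Since $h$ commutes with $\Delta^2$, the map $\phi$ commutes with $\Delta$. It is homotopic to the identity, and hence so are its powers.

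The map $\rho$ lowers the degree in $X$ by two. So it is nilpotent, and $g\rho^rf=0$ for $r>0$. Put
\[
\tilde f=\sum_{r\ge0}\rho^rf,\qquad \tilde g=\sum_{r\ge0}g\rho^r .
\]
Then $\tilde g\tilde f=1$. For large $n$, the only nonzero words in the expansion of $(fg+\rho)^n$ have the form $\rho^r(fg)^{n-r-s}\rho^s=\rho^rfg\rho^s$. Hence $\phi^n=\tilde f\tilde g$.

It remains to see that $\tilde f$ and $\tilde g$ intertwine the connections. Each coefficient of $\tilde g(d+u\xi)\tilde f$ is an endomorphism of $M$ of odd cohomological degree, so it vanishes. Thus $\tilde g\Delta\tilde f=\Delta_0$. Since $\Delta$ commutes with $\tilde f\tilde g$,
\[
\Delta\tilde f=\Delta\tilde f\tilde g\tilde f=\tilde f\tilde g\Delta\tilde f=\tilde f\Delta_0 ,
\]
and likewise $\tilde g\Delta=\Delta_0\tilde g$.
\end{proof}

\subsection{Curved Rickard complexes}

For $c\in\Bbbk$, let $\tau_{i,c}\one_\lambda$ be $\tau_i\one_\lambda$ with connection $d^++cu\,d^-$, and let $\tau'_{i,c}\one_\lambda$ be $\tau_i'\one_\lambda$ with connection $d^-+cu\,d^+$. Both connections square to $cu\,\theta$. So if $c=(b,\alpha_i)$, both complexes have curvature $(s_i(b),b)$, by Theorem \ref{thm:curv}.

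Let $w$ be a word in the $\tau_i$ and $\tau_i'$. Place a bubble $b$ at its source and carry it through the word using the reflections $s_i$. Deform each letter with $c=(b',\alpha_i)$, where $b'$ is the bubble at the source of that letter. The resulting complex $\tau_w(b)$ has curvature $(w(b),b)$.

\begin{proposition}\label{prop:braid}
If $v$ and $w$ represent the same braid, then $\tau_v(b)\one_\lambda\simeq\tau_w(b)\one_\lambda$ in every integrable $2$-representation.
\end{proposition}

\begin{proof}
Consider $\tau_{vv^{-1}w}(b)$. The subwords $vv^{-1}$ and $v^{-1}w$ act trivially on bubbles, and their undeformed complexes are equivalent to identity $1$-morphisms by Proposition \ref{prop:in1}. Applying Lemma \ref{lem:key} to the first subword leaves $\tau_w(b)$. Applying it to the second leaves $\tau_v(b)$.
\end{proof}

\begin{lemma}\label{lem:change}
If $c\neq0$, then $\tau_{i,c}\one_\lambda\cong\tau'_{i,c}\one_\lambda$ over $\Bbbk[u^{\pm1}]$.
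\end{lemma}

\begin{proof}
Multiplication by $(cu)^k$ on $X_k$ conjugates $d^+$ to $cu\,d^+$ and $cu\,d^-$ to $d^-$.
\end{proof}

\section{Application: deformed $\fsl_m$ homology}\label{sec:slm}

\subsection{Background}

We use the construction of \cite[Section 7]{C1}, in the form given in \cite[Section 5.1]{CLS} with $N=\infty$. Weights are sequences $\uk=(k_j)_{j\in\mathbb Z}$ with $k_j=0$ for $j\ll0$ and $k_j=m$ for $j\gg0$. Let $\dot\U^m_Q$ be the Karoubi envelope of the quotient of $\U_Q(\fsl_\infty)$ by the weights having an entry outside $[0,m]$.

Entries equal to $0$ or $m$ are called \emph{padding}. The other entries record the strands of an oriented tangle at a given height: a strand of colour $k$ gives the entry $k$ if it points up and $m-k$ if it points down. A tangle is \emph{presented} by a word in the following letters.
\begin{itemize}
\item \emph{Crossings}: shifts of $\tau_i$ or $\tau_i'$, where neither $k_i$ nor $k_{i+1}$ is padding.
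\item \emph{Cups} $\F_i^{(k)}\colon(\dots,0,m,\dots)\to(\dots,k,m-k,\dots)$, and \emph{caps} $\E_i^{(k)}$ in the reverse direction.
\item \emph{Padding moves}: $\tau_i$ or $\tau_i'$, where $k_i$ or $k_{i+1}$ is padding. These do not change the tangle.
\end{itemize}
A padding move is invertible and has $X_0$ as its only nonzero term, since the middle weight of every other $X_k$ has an entry outside $[0,m]$. So \emph{a word without crossings is a complex with a single term}. Components coloured $0$ or $m$ contribute only padding moves and shifts, and we omit them.

\begin{proposition}[{\cite[Theorem 2.4 and Section 7]{C1}}]\label{prop:in2}
If two words with the same source and target present isotopic coloured oriented tangles, then their undeformed complexes are homotopy equivalent, up to an overall grading shift.
\end{proposition}

A link $L$ is presented by a word $D$ which starts and ends at the highest weight $(\underline0,\underline m)$. The terms of its complex are sums of shifts of $\one_{(\underline0,\underline m)}$. Replacing these by $\Bbbk$, and killing their endomorphisms of positive degree, gives a complex $C(D)$ with cohomology $H_{\fsl_m}(L)$.

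Below, equivalences of link complexes are understood up to overall shift. The shifts in our invariance proofs are those of the undeformed moves, so any normalization which removes the latter also removes ours.

\subsection{Deformations}

Let $L=L_1\cup\dots\cup L_r$ and $\uz\in\Bbbk^r$. At each level of $D$, put $y_j=z_a$ if the $j$-th entry lies on $L_a$, and $y_j=0$ if it is padding. Deform each $\tau_i$ and $\tau_i'$ with $c=y_{i+1}-y_i$, read at its source. Give the cups and caps the zero connection. This is the construction of \cite[Section 5.2]{CLS}. There the padding also carries parameters, but these do not affect the connection, because a padding move has only one term.

We obtain a connection $\Delta=d+u\xi$ on $C(D)[u]$, and we call the result $\widetilde C(D,\uz)$. Let $L^{\uz}$ be the split union of the sublinks of $L$ on which $\uz$ is constant.

\begin{theorem}\label{thm:slm}
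Let $L$ be an oriented coloured link with $r$ components, and let $\uz\in\Bbbk^r$.
\begin{enumerate}
\item $\widetilde C(D,\uz)$ is a complex, and its homotopy type over $\Bbbk[u]$ depends only on $(L,\uz)$. In particular, so does its cohomology $\widetilde H_{\fsl_m}(L)$.
\item We have $\widetilde H_{\fsl_m}(L)[u^{-1}]\cong H_{\fsl_m}(L^{\uz})[u^{\pm1}]$, and the complex specialized at $u=1$ has cohomology $H_{\fsl_m}(L^{\uz})$. If the $z_a$ are distinct, this is the homology of the disjoint union of the components of $L$.
\item There is a spectral sequence from $H_{\fsl_m}(L)[u]$ to $\widetilde H_{\fsl_m}(L)$, and at $u=1$ there is one from $H_{\fsl_m}(L)$ to $H_{\fsl_m}(L^{\uz})$.
\end{enumerate}
\end{theorem}

As in \cite{CLS}, the splitting requires $u$ to be inverted or specialized. At $u=1$ only the sum of the two gradings survives.

\begin{proof}
\emph{The connection squares to zero.} If $k_l=k_{l+1}\in\{0,m\}$, then $b_l$ is an undotted circle enclosing a weight that has been killed, so $b_l=0$. Hence $p_j$ and $e:=\sum_lb_l$ are finite sums. Since $(e,\alpha_i)=0$ for all $i$, the bubble $e$ slides through every letter. We claim that
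\begin{equation}\label{eq:pad}
p_j=0\ \text{ if } k_j=0,\qquad p_j=e\ \text{ if } k_j=m .
\end{equation}
This is clear if all entries to the left of $k_j=0$ vanish, or if all entries to the right of $k_j=m$ equal $m$. Padding moves carry the $j$-th entry to such a position. They are invertible and have $\theta=0$, so by Theorem \ref{thm:curv} they carry $p_j$ along with that entry. This proves \eqref{eq:pad}.

Now insert $B_{\uy}$ at each level of $D$, as an endomorphism of the whole complex. Consider how it changes as we move up past one letter.
\begin{itemize}
\item At a crossing or padding move it changes by $c\,\theta$, by Theorem \ref{thm:curv} and \eqref{eq:typeA}.
\item At a cup on $L_a$ in position $i$ it changes by $z_ae$. Indeed, $p_i+p_{i+1}$ and the other $p_j$ slide through the cup by \eqref{eq:slide}, and $p_i+p_{i+1}=e$ below it by \eqref{eq:pad}.
\item At a cap on $L_a$ it changes by $-z_ae$, for the same reason.
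\end{itemize}
Each component has as many cups as caps, and $B_{\uy}=0$ at the top and bottom of $D$. So the terms $c\,\theta$ sum to zero. Their sum, multiplied by $u$, is $\Delta^2$.

\emph{Invariance.} By Proposition \ref{prop:in2} and Lemma \ref{lem:key}, the following operation preserves the homotopy type of $\widetilde C(D,\uz)$:
\begin{itemize}
\item[$(*)$] replace a subword by a word without crossings which has the same source and target and presents an isotopic tangle.
\end{itemize}
We show that $(*)$ and its inverse connect any two presentations of $(L,\uz)$.

Call a word \emph{simple} if it has the form $vT_0w$, where $T_0$ has no crossings and $v,w$ have no cups or caps. Any subword $T$ can be replaced by a simple word $vT_0w$ with the same ends which presents an isotopic tangle:
\[
T\ \longleftarrow\ (vv^{-1})\,T\,(w^{-1}w)=v\,(v^{-1}Tw^{-1})\,w\ \longrightarrow\ vT_0w .
\]
The left arrow applies $(*)$ twice, and the right arrow applies it once.

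Two presentations of the same sliced diagram differ only in their padding. To pass from one to the other, first replace each crossing, cup or cap by its counterpart in the second presentation, with padding moves before and after it. Then replace the runs of padding moves by those of the second presentation. Every replacement word here is simple.

Two sliced diagrams of isotopic links are related by the usual moves \cite{Tur}: the Reidemeister moves, cancelling a zigzag, sliding a strand across a cup or cap, and exchanging the heights of two distant letters. In each move, one side is crossingless, or is a braid, or is a single cup or cap with crossings above or below it. So that side is simple. This proves (1).

\emph{Splitting.} Order the distinct values among the $z_a$. Wherever two strands with different values cross, change the crossing if necessary so that the larger value passes over. The new diagram presents $L^{\uz}$. By Lemma \ref{lem:change}, its complex is isomorphic to a shift of $\widetilde C(D,\uz)$ over $\Bbbk[u^{\pm1}]$. By (1), we may replace it by a presentation $D'$ in which the different sublinks do not cross. Every crossing of $D'$ has $c=0$, so $\widetilde C(D',\uz)=C(D')[u]$. The resulting homotopy equivalence over $\Bbbk[u^{\pm1}]$ can be specialized at $u=1$, which proves (2).

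\emph{The spectral sequences.} Filter $\widetilde C(D,\uz)$ by powers of $u$. At $u=1$, filter by internal degree instead, which $d$ preserves and $\xi$ raises. In both cases the associated graded differential is $d$. Since $C(D)$ is bounded, the filtration is finite in each degree (at $u=1$, in each total degree). This proves (3).
\end{proof}

\section{Application: deformed coloured HOMFLYPT homology}\label{sec:homfly}

\subsection{Background}

Let $L$ be the closure of a braid word $w$ on $n$ strands coloured $\uk=(k_1,\dots,k_n)$. Let $A_k=\Bbbk[x_1,\dots,x_k]^{S_k}$ and $A_{\uk}=A_{k_1}\otimes\dots\otimes A_{k_n}$. The equivariant flag $2$-representation \cite[Section 6]{KL} is integrable. It sends $\tau_w$ to a complex of $A_{\uk}$-bimodules which are projective on each side. We apply Hochschild cohomology $HH$ to each term. After the usual shifts, the cohomology of the resulting complex is the triply graded invariant $HH(L)$ of \cite{C2}.

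We add an idle strand coloured $0$ in position $0$. This changes none of the bimodules, and it makes \eqref{eq:typeA} valid for all $1\le i<n$.

\begin{proposition}[{\cite[Section 4]{C2}, \cite[Lemma 4.12]{RT}}]\label{prop:in3}
For singular Soergel bimodules $M$ and $M'$, the following hold up to overall shifts.
\begin{enumerate}
\item $HH(M\otimes M')\cong HH(M'\otimes M)$, naturally in $M$ and $M'$.
\item The complex $HH(\tau_n^{\pm1}\otimes(M\boxtimes A_{k_n}))$ is homotopy equivalent to $HH(M)$, by maps and homotopies which are natural in $M$.
\end{enumerate}
\end{proposition}

Here $M\boxtimes A_{k_n}$ adds a strand coloured $k_n$, and $\tau_n^{-1}$ means $\tau_n'$. Statement (2) is usually expressed with the partial trace over the new strand. The partial trace commutes with tensoring by $M$, and it sends $\tau_n^{\pm1}$ to a complex homotopy equivalent to a shifted identity bimodule; see also \cite[Lemma 5.12]{HRW}.

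\subsection{Deformations}

Given $\uz\in\Bbbk^r$, put $y_j=z_a$ if the $j$-th strand at the bottom of $w$ lies on $L_a$. Then $w(\uy)=\uy$, so $\tau_w(B_{\uy})$ has curvature $(B_{\uy},B_{\uy})$. The left and right actions of $B_{\uy}\in A_{\uk}$ agree on Hochschild cohomology. Applying $HH$ termwise to $\tau_w(B_{\uy})$ therefore gives a complex over $\Bbbk[u]$. Its cohomology is the deformed homology $\widetilde{HH}(L)$ of \cite[Section 6.2]{CLS}.

\begin{theorem}\label{thm:homfly}
All three statements of Theorem \ref{thm:slm} hold for this complex, with $HH$ and $\widetilde{HH}$ in place of $H_{\fsl_m}$ and $\widetilde H_{\fsl_m}$.
\end{theorem}

\begin{proof}
For invariance we check the moves in Markov's theorem. The braid relations hold by Proposition \ref{prop:braid}. For conjugation, the isomorphisms of Proposition \ref{prop:in3}(1) are natural. So, with the Koszul sign, they intertwine the maps $d^\pm$ at every crossing, and hence the connections.

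In a stabilization, both strands at the new crossing lie on the same component. That crossing has $c=0$ and is not deformed. Apply Proposition \ref{prop:in3}(2) with $M$ running over the terms of $\tau_w$. By naturality, its maps and homotopies commute, in the graded sense, with the connection of $\tau_w(B_{\uy})$. They therefore give a homotopy equivalence of the deformed complexes.

The proofs of splitting and of the spectral sequences in Theorem \ref{thm:slm} use only invariance, Lemma \ref{lem:change} and boundedness. They apply here unchanged, with $L^{\uz}$ presented by braids placed side by side.
\end{proof}

\end{document}
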